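# Walls and corners of real cubic fourfolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finashin and Kharlamov proved that a real nonsingular cubic $X\subset P^5$ is determined, up to deformations and projective transformations, by the action of complex conjugation on $H_4(X)$. We give a short proof which uses neither adjacency graphs nor the period map of cubic fourfolds. We show that every class of cubics has a wall of a type prescribed by three numerical invariants, and that the type of a wall determines the classes on its two sides. The list of the 75 classes and their adjacency follow as a corollary.

> *Before I built a wall I'd ask to know*
> *What I was walling in or walling out*
>
> R. Frost, *Mending Wall*

## §1. Introduction

Cubic hypersurfaces in $P^5$ are parametrized by $P^{55}$, where the singular ones fill the discriminant hypersurface $\Delta$. The group $PGL(6,\mathbb R)$ permutes the connected components of $P^{55}(\mathbb R)\setminus\Delta(\mathbb R)$. Its orbits are the *coarse deformation classes* of real nonsingular cubic fourfolds, or simply *classes*. The problem is to decide when two cubics belong to the same class.

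For cubic surfaces this problem was solved by Klein [Kl], and for threefolds by Krasnov [Kr]. Both let the cubic acquire a node and project from it. The case of fourfolds was settled by Finashin and Kharlamov [FK1].

To state their result, let $c$ be the involution induced by complex conjugation on the unimodular lattice $M=H_4(X(\mathbb C))$. The isomorphism class of $(M,c)$ is the *homological type* of $X$. Let $r$ be the rank of $M_-=\operatorname{Ker}(1+c)$, and let $(\mathbb Z/2)^d$ be its discriminant group $M_-^*/M_-$. Put $\delta=0$ if all vectors of $M_-^*$ have integer squares, and $\delta=1$ otherwise.

**Theorem 1.1** (Finashin–Kharlamov). *For two real nonsingular cubics in $P^5$, the following are equivalent:*

1. *they belong to the same coarse deformation class;*
2. *their homological types coincide;*
3. *their lattices $M_-$ are isomorphic;*
4. *their invariants $(r,d,\delta)$ are equal.*

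This combines Theorems 1.1 and 4.8 of [FK1] with the numerical version given in [FK3]. The implications (1)⇒(2)⇒(3)⇒(4) are immediate, so only (4)⇒(1) requires an argument.

We know of two earlier proofs. The one in [FK1] reconstructs the whole adjacency graph of the classes. It compares the vertices, edges and cycles of this graph with those of a graph of real K3-involutions, using tables of their eigenlattices. The one in [FK2] studies the real period domains of cubic fourfolds. It rests on Voisin's Torelli theorem [V] and on the description of the image of the period map by Laza [La] and Looijenga [Lo].

Our proof looks at one class at a time. A *wall* consists of cubics with one node, and its vanishing class is a *root*: an eigenvector of $c$ of square 2, orthogonal to the polarization. There are three steps.

- Every root is equal or orthogonal to a *preferred* root. Crossing a wall with a preferred root changes $(r,d,\delta)$ in a prescribed way (Proposition 2.3).
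- If a class has a wall with root $v$, it also has a wall of the type of any root orthogonal to $v$ (Proposition 3.6).
- The invariants on the two sides of a wall determine both classes (Proposition 3.4).

Hence two classes with equal invariants have a common wall and lie on the same side of it.

The use of cubics with one and two nodes comes from [FK1]. Our Lemma 2.1 and Propositions 3.3, 3.4, 3.6 are variants of statements 3.1, 2.10, 3.6 and 3.7–3.8 there, and we prove them afresh. What is new is the first step, together with allowing the two roots in the second step to lie in either eigenlattice. This removes the graphs and the tables.

As in [FK1], the main external input is Nikulin's classification of real K3-surfaces of degree 6. We also use standard K3 theory and the classical local-global principle for indefinite quadratic forms. About nonsingular cubic fourfolds we need only their Hodge numbers and their intersection lattice.

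The arithmetic is done in §2 and the geometry in §3. In §4 we prove Theorem 1.1 and then recover the list of classes.

## §2. The roots of an involution

### 2.1. Reduction modulo 2

Let $N$ be an even lattice of odd determinant, and let $c$ be an involution of $N$ with eigenlattices $N_\pm$. On $N/2N$ consider the symmetric form
$$B_c(x,y)=x\cdot y+x\cdot cy \pmod 2 .$$
Let $d(c)$ be its rank. Put $\delta(c)=0$ if $B_c(x,x)=0$ for all $x$, and $\delta(c)=1$ otherwise.

The kernel of $B_c$ is the image of $N_++N_-$, because $x+cx=2y$ implies $y\in N_+$ and $x-y\in N_-$. Thus $N/(N_++N_-)\cong(\mathbb Z/2)^{d(c)}$. Since $N\otimes\mathbb Z_2$ is unimodular, the projection $x\mapsto\frac12(x\pm cx)$ identifies this group with the 2-primary part of $N_\pm^*/N_\pm$. The projection of $x$ has square $\frac12(x^2\pm x\cdot cx)$, which is an integer exactly when $B_c(x,x)=0$.

For the rest of §2, let $N=H^\perp\subset M$ be the primitive lattice of a real nonsingular cubic, where $H$ is the class of a linear section of codimension 2. The lattice $N$ is even, of determinant 3 and signature $(20,2)$; see [Ha, §2.1]. As $cH=H$, we have $N_-=M_-$, so $d(c)$ and $\delta(c)$ are the invariants defined in §1. We write $\iota(c)=(r,d,\delta)$.

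The lattices $N_+$ and $N_-$ have ranks $22-r$ and $r$, whence $d\le\min(r,22-r)$. Each of them has exactly one negative square, since conjugation exchanges $H^{3,1}$ and $H^{1,3}$. The odd part of $N^*_\pm/N_\pm$ has order at most 3, since $N_++N_-$ has index $2^d$ in $N$.

A vector $v$ of square 2 in a lattice $K$ is called *odd* if $v\cdot K=\mathbb Z$, and *even* otherwise. In the even case $K=\mathbb Zv\oplus v^\perp$. A *root* is a vector of square 2 in $N_+$ or $N_-$, and its parity is taken in that eigenlattice.

For a root $v$, put $c_v=c\,s_v$, where $s_v$ is the reflection in $v$. Passing from $c$ to $c_v$ raises $r$ by one if $v\in N_+$, and lowers it by one if $v\in N_-$. Moreover,
$$B_{c_v}(x,y)=B_c(x,y)+(x\cdot v)(y\cdot v). \tag{1}$$

**Lemma 2.1.** *If $v$ is odd, then $d(c_v)=d+1$ and $\delta(c_v)=1$. If $v$ is even, then $d(c_v)=d-1$.*

*Proof.* If $v$ is odd, pick $x$ in the same eigenlattice with $x\cdot v=1$. By (1), $B_{c_v}(x,y)=y\cdot v$ for all $y$. So $B_{c_v}(x,x)=1$, and $\operatorname{Ker}B_{c_v}$ is the hyperplane $y\cdot v=0$ in $\operatorname{Ker}B_c$. If $v$ is even, its eigenlattice splits as $\mathbb Zv\oplus K$, and $K$ is an eigenlattice of $c_v$. ∎

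### 2.2. Existence of roots

We use the local-global principle in the following form [C, Chapter 9, Theorem 1.5]. *Let $K$ be a nondegenerate indefinite lattice of rank at least 4. If for each prime $p$ there is a vector $v_p\in K\otimes\mathbb Z_p$ of square 2, then $K$ contains a vector of square 2 congruent to $v_2$ modulo 2.*

**Lemma 2.2.** *Let $K$ be an even indefinite lattice of rank $n\ge4$ with discriminant group $(\mathbb Z/2)^a$ or $(\mathbb Z/2)^a\oplus\mathbb Z/3$. If $a<n$, then $K$ contains an odd vector of square 2. If $a=n$ and $n$ is odd, then $K$ contains a vector of square 2.*

*Proof.* For odd $p$, the lattice $K\otimes\mathbb Z_p$ has a unimodular summand of rank at least 2, and such a summand represents every unit. It remains to consider $p=2$.

If $a<n$, then $K\otimes\mathbb Z_2$ has a nonzero even unimodular summand. Hence it has a summand with form $2xy$ or $2(x^2+xy+y^2)$. Each of these contains a vector of square 2 having product 1 with another vector.

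If $a=n$ is odd, the form is $2\sum a_ix_i^2$ with units $a_i\in\mathbb Z_2$. Either some $a_i$ is congruent to 1 modulo 4, or $a_1+a_2+a_3$ is. Adding $4a_j$ for an unused index $j$ if necessary, we obtain a value of $\sum a_ix_i^2$ congruent to 1 modulo 8. This value is the square of a unit, so the form represents 2. ∎

### 2.3. Preferred roots

Let $E$ be the larger eigenlattice: $E=N_+$ if $r\le11$, and $E=N_-$ if $r\ge12$. Then $\operatorname{rank}E>d$ unless $r=d=11$. We call the odd roots in $E$ *preferred*. In the case $r=d=11$, we call all roots in $E$ preferred.

**Proposition 2.3.**

1. *Every root is either preferred or orthogonal to a preferred root.*
2. *If $u$ is a preferred root, then $\iota(c_u)$ depends only on $\iota(c)$.*

*Proof.* (1) Let $v$ be a root which is not preferred. If $v\notin E$, then $v$ is orthogonal to $E$, and $E$ contains a preferred root by Lemma 2.2.

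If $v\in E$, then $\operatorname{rank}E>d$ and $v$ is even, so $E=\mathbb Zv\oplus K$. The lattice $K$ is indefinite, of rank at least 10. Its rank exceeds the 2-rank $d-1$ of its discriminant group. By Lemma 2.2, $K$ contains an odd root.

(2) Unless $r=d=11$, Lemma 2.1 gives $\iota(c_u)=(r+1,d+1,1)$ for $r\le 11$, and $\iota(c_u)=(r-1,d+1,1)$ for $r\ge12$.

If $r=d=11$, then $\operatorname{Ker}(1+c_u)$ has signature $(11,1)$. Thus $d(c_u)\le22-12$, and so $d(c_u)=10$ by Lemma 2.1. By Milgram's formula [MH, Appendix 4], the sum of $e^{\pi i y^2}$ over the discriminant group of this lattice is a positive multiple of $e^{\pi i(11-1)/4}=i$. Hence not all $y^2$ are integers, and $\iota(c_u)=(12,10,1)$. ∎

## §3. Walls and corners

### 3.1. Real K3-surfaces of degree 6

By a *sextic* we mean a real nonsingular complete intersection $Y=\{Q=C=0\}\subset P^4$ of a quadric and a cubic. Its *type* is the triple $(L,\tau,h)$, where $L=H_2(Y(\mathbb C))$ is the K3-lattice, $\tau$ is induced by conjugation, and $h$ is the hyperplane class. Here $h^2=6$, $\tau h=-h$, and $L_+$ has exactly one positive square.

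Nikulin's invariants of $Y$ are $\rho=\operatorname{rank}L_+$, $a=d(\tau)$, $\delta_\tau=\delta(\tau)$, and two numbers $\delta_h,\delta_{\tau h}\in\{0,1\}$ defined by
$$\delta_h=0\iff h\cdot L_-\subset2\mathbb Z,\qquad \delta_{\tau h}=0\iff x\cdot\tau x\equiv x\cdot h\pmod 2\ \text{ for all }x\in L .$$

**Theorem 3.1** (Nikulin). *Two sextics with equal invariants $(\rho,a,\delta_\tau;\delta_h,\delta_{\tau h})$ can be joined, up to a real projective transformation, by a path of sextics.*

Let us explain where this is found. Sextics of the same type are joined in this way by [N1, Theorem 3.10.1]. The invariants determine the type for $\rho\le18$, by [N1, Theorem 3.3.1] and [N2, §2.2]. In degree 6 they also do so for $(\rho,a)=(19,1)$, by [N2, §2.2.1]. The case $\rho=20$ does not occur, since $L_-=\langle2\rangle\oplus\langle2\rangle$ has no vector of square 6.

In the remaining case, $(\rho,a)=(19,3)$, the claim is reduced in [N2, §2.2.2] to the following: the integer solutions of $x^2+y^2-z^2=3$ form one orbit under the isometries of this form. To check this, take $x,y,z\ge0$. If $z\ge2$, then $z<x+y<2z$, and the reflection in $(1,1,1)$ replaces $z$ by $3z-2(x+y)$, which has smaller absolute value. So every solution is equivalent to $(2,0,1)$.

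### 3.2. Projection from a double point

Call a cubic *nodal* if it has just one singular point and this point is a node. Near a real nodal cubic, $\Delta(\mathbb R)$ is a smooth hypersurface, which we call a *wall*. The classes on its two sides are called *adjacent*.

The rest of $\Delta(\mathbb R)$ has codimension at least 2 in $P^{55}(\mathbb R)$. So a generic path from a real nonsingular cubic to a real nodal one first meets $\Delta$ at a nodal cubic. Thus *every class has a wall*.

To real forms $Q,C$ of degrees 2 and 3 in $x_1,\dots,x_5$, with $Y=\{Q=C=0\}$, we associate the cubic
$$X_Y=\{x_0Q+C=0\}.$$
Replacing $(Q,C)$ by $(\alpha Q,\beta C+lQ)$, with $\alpha\beta\ne0$ and $l$ linear, changes $X_Y$ only by a projective transformation.

The cubic $X_Y$ is singular at $p=(1:0:\dots:0)$. Its other singular points $(x_0:y)$ are given by $y\in Y$ and $x_0\,dQ(y)+dC(y)=0$. Hence every real nodal cubic is projectively equivalent to $X_Y$ for a sextic $Y$ with nondegenerate $Q$.

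Conversely, if $Y$ is a sextic, then $p$ is the only singular point of $X_Y$. The singular locus of $\{Q=0\}$ misses $\{C=0\}$, so it is empty or a point. Accordingly, $p$ is a node or a cusp (a singularity of type $A_2$).

**Lemma 3.2.** *The unordered pair of classes whose closures contain $X_Y$ depends only on the invariants of the sextic $Y$.*

*Proof.* The cubics near $X_Y$ induce a versal deformation of the singularity at $p$, since they allow us to add arbitrary constant and linear terms in the chart $x_0=1$. So near $X_Y$ the set $\Delta(\mathbb R)$ is a cylinder over a point in $\mathbb R$, or over a semicubical parabola in $\mathbb R^2$. In both cases the complement has two local components, and every nearby point of $\Delta(\mathbb R)$ lies in the closure of both. The pair of classes is therefore constant along a path of sextics, and Theorem 3.1 applies. ∎

### 3.3. The two sides of a wall

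Consider a real smoothing of a real node on a variety of even dimension, given locally by $\sum\pm z_i^2=t$. Identify the middle homology of the fibers over $t$ and $-t$ along a half-circle in the $t$-plane.

The classes orthogonal to the vanishing class $v$ are those represented outside the Milnor ball, where the family is trivial. So the two conjugations agree on $v^\perp$. On the vanishing sphere, conjugation negates the coordinates $z_i$ whose coefficient has sign opposite to that of $t$. The total number of coordinates is odd, so $v$ is invariant for one sign of $t$ and anti-invariant for the other.

In particular, the two smoothings of a nodal cubic $X_Y$ give two involutions $c^+$ and $c^-=c^+s_v$ of the same lattice $N$, where $v^2=2$ and $c^\pm v=\pm v$.

**Proposition 3.3.** *Let $(L,\tau,h)$ be the type of $Y$. The lattice $K=v^\perp\subset N$ is isometric to $h^\perp\subset L$ with the form negated, and this isometry carries $c^\pm$ to $-\tau$. The lattice $N$ is generated by $K$, $v$ and $\frac12(v+k)$, where $\frac12k$ represents the only element of order 2 in $K^*/K\cong\mathbb Z/6$.*

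*Proof* (cf. [Ha, §4.2] and [FK1, §2]). Let $\hat X$ be the blowup of $X_Y$ at $p$. Its exceptional divisor $R$ is a smooth quadric threefold. Projection from $p$ identifies $\hat X$ with the blowup of $P^4$ along $Y$. Let $D$ be the exceptional divisor over $Y$, and let $\ell$ be the hyperplane class of $P^4$.

The blowup formula gives $H_4(\hat X)=\mathbb Z\ell^2\oplus L(-1)$, where a cycle in $Y$ is sent to its preimage in $D$. In particular, $h=\ell D$. Conjugation reverses the orientation of the fibers of $D\to Y$, so it acts on $L(-1)$ as $-\tau$.

We have $R=2\ell-D$, so the hyperplane section of $R$, which generates $H_4(R)$, has class $w=2\ell^2-h$. The hyperplane class of $P^5$ is $3\ell-D=\ell+R$, and it is trivial on $R$. Its square is therefore $H=(3\ell-D)\ell=3\ell^2-h$.

Let $W$ be $X_Y$ with a small ball around $p$ removed. It embeds equivariantly both in $\hat X$ and in a real smoothing $X$. The complements retract onto $R$ and onto the vanishing sphere $S^4$, respectively. Since $H^3(R)=H^3(S^4)=0$, we get exact sequences
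$$0\to H_4(W)\to H_4(\hat X)\to H^4(R),\qquad 0\to H_4(W)\to H_4(X)\to H^4(S^4).$$
They identify $H_4(W)$ with $w^\perp\subset H_4(\hat X)$ and with $v^\perp\subset M$, preserving intersection numbers and products with $H$. Hence $K\cong\{w,H\}^\perp=\{\ell^2,h\}^\perp$, which is the first claim.

Comparing determinants, we see that $\mathbb Zv\oplus K$ has index 2 in $N$. Both summands are primitive, and the second claim follows. ∎

**Proposition 3.4.** *The invariants on the two sides of the wall are*
$$\iota(c^+)=(\rho,\ a,\ \delta_\tau),\qquad \iota(c^-)=(\rho+1,\ a-1+2\delta_h,\ \delta_{\tau h}).\tag{2}$$
*Consequently, if $A,B$ and $A',B'$ are two pairs of adjacent classes with $\iota(A)=\iota(A')$ and $\iota(B)=\iota(B')$, then $A=A'$ and $B=B'$.*

*Proof.* The ranks are given by Proposition 3.3. Identify $K$ with $h^\perp$ as a group. Then $L\otimes\mathbb Z_2$ is generated by $K$, $h$ and $\frac12(h+k)$. So the identity of $K$ extends to an isomorphism of modules $\varphi:L\otimes\mathbb Z_2\to N\otimes\mathbb Z_2$ with $\varphi(h)=v$. It carries $-\tau$ to $c^+$.

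If $x,y$ have components $\alpha h,\beta h$ along $h$, then $\alpha,\beta\in\frac12\mathbb Z_2$ and
$$x\cdot y+\varphi x\cdot\varphi y=6\alpha\beta+2\alpha\beta\in2\mathbb Z_2 .$$
Thus $(L,\tau,h)$ and $(N,c^+,v)$ are isomorphic modulo 2. This gives $\iota(c^+)$ and, by (1), the equality $\delta(c^-)=\delta_{\tau h}$.

Next, $\delta_h=1$ means that $h$ pairs nontrivially with $\operatorname{Ker}B_\tau$. This happens exactly when $v$ pairs nontrivially with $\operatorname{Ker}B_{c^+}$, that is, when $v$ is odd for $c^+$. Lemma 2.1 now gives $d(c^-)$.

By (2), the invariants of two adjacent classes determine all five invariants of $Y$. By Lemma 3.2, they determine the unordered pair of classes. Its two members are distinguished by $r$. ∎

### 3.4. Turning a corner

The next lemma is a standard application of the theory of complex K3-surfaces. It uses the surjectivity of their period map, the strong Torelli theorem, and the description of the ample cone as a Weyl chamber [Hu, Chapters 7 and 8].

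It also uses the following result of Saint-Donat [SD, §§2, 5, 6]. *If $h$ is a nef class of square 6 on a K3-surface, and no elliptic curve has degree 1 or 2, then $|h|$ defines a birational morphism onto a normal complete intersection of a quadric and a cubic in $P^4$. This morphism contracts exactly the curves of degree 0.*

**Lemma 3.5.** *Let $(L,\tau,h)$ be the type of a sextic, and let $u\in h^\perp$ satisfy $u^2=-2$ and $\tau u=\pm u$. Then there is a real family $Y_t=\{Q=C+tG=0\}$, with $Q$ nondegenerate, such that:*

1. *the only singular point $y$ of $Y_0$ is a node, and $G(y)\neq0$;*
2. *for small $t>0$, the sextics $Y_t$ and $Y_{-t}$ have types $(L,\tau,h)$ and $(L,\tau s_u,h)$.*

*Proof.* Let $\sigma$ be the one of the involutions $\tau,\tau s_u$ for which $\sigma u=-u$. Each of the lattices $L_+(\sigma)$ and $L_-(\sigma)\cap\{h,u\}^\perp$ has one positive square. In their real spans choose generic vectors $\omega_+$ and $\omega_-$ with $\omega_+^2=\omega_-^2>0$. Let $S$ be a marked K3-surface with period $\omega=\omega_++i\omega_-$.

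Then $\operatorname{Pic}S$ is the primitive hull of $\mathbb Zh\oplus\mathbb Zu$. It equals $\mathbb Zh\oplus\mathbb Zu$, because none of $\frac12h$, $\frac12u$, $\frac12(h+u)$ has even square. In particular, the degree of every curve on $S$ is divisible by 6.

Changing the marking by $\pm1$ and by reflections, we may assume that $h-\eta u$ is ample for small $\eta>0$. Then $h$ is nef, and $u$ is the class of a smooth rational curve, the only irreducible curve of degree 0. The involution $\sigma$ sends $\omega$ to $\bar\omega$ and negates an ample class. By the Torelli theorem, applied to $S$ and its conjugate, $\sigma$ is induced by a real structure on $S$.

By Saint-Donat's result, $|h|$ maps $S$ onto a surface $Y_0=\{Q=C=0\}$ whose only singularity is a node $y$. Every real structure on $P^4$ is standard, so we may take $Q$ and $C$ real. The quadric is nonsingular: otherwise it would contain a plane, and this plane would cut a curve of degree 3 on $Y_0$.

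Take a real cubic form $G$ with $G(y)\ne0$. Simultaneous resolution [A] identifies $H_2(Y_t)$ with $H_2(S)=L$, preserving $h$ and sending the vanishing class to $\pm u$. By the beginning of 3.3, conjugation on $Y_t$ acts on $u^\perp$ as $\sigma$, and it acts on $u$ with opposite signs for $t>0$ and $t<0$. So the two involutions are $\tau$ and $\tau s_u$. Replacing $G$ by $-G$ if necessary puts them in the required order. ∎

**Proposition 3.6.** *Suppose that a class $A$, with involution $c$, has a wall with vanishing class $v$. If $u$ is a root orthogonal to $v$, then $A$ is adjacent to a class with invariants $\iota(c_u)$.*

*Proof.* Let $X_Y$ be a nodal cubic on this wall, let $(L,\tau,h)$ be the type of $Y$, and write $cv=\varepsilon v$. By Proposition 3.3, we may regard $u$ as an eigenvector of $\tau$ in $h^\perp$, of square $-2$. Take the family $Y_t$ given by Lemma 3.5. Subtracting from $C$ the product of $Q$ and a real linear form, we arrange that $dC(y)=0$. Consider the cubics $X_{s,t}$ given by
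$$s\,x_0^3+x_0Q+C+tG=0 .$$

The singular points of $X_{0,0}$ are $p$ and $q=(0:y)$. The first is a node, since $Q$ is nondegenerate. So is the second, since $Q$ is a local coordinate at $y$ and $C$ restricts to a Morse function on $\{Q=0\}$.

For small $s,t$, the affine equation of $X_{s,t}$ has one critical point near $p$, with critical value $s$. It also has one critical point near $q$. The critical value there vanishes for $t=0$, and its derivative in $t$ at $s=t=0$ is $G(y)\neq0$. So $X_{s,t}$ is nonsingular for $st\ne0$, and nodal when just one of $s,t$ vanishes. Each quadrant of the $(s,t)$-plane thus determines a class, and neighboring quadrants determine adjacent classes.

Fix a small $t>0$. The sextics $Y_t$ and $Y$ have the same type. By Lemma 3.2 and the ranks in (2), $A$ lies on the side of $X_{0,t}=X_{Y_t}$ where conjugation multiplies the vanishing class by $\varepsilon$. Choose $s$ so that $X_{s,t}$ is on this side.

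The class of $X_{s,-t}$ is then adjacent to $A$. This cubic is a smoothing of $X_{Y_{-t}}$ with the same sign $\varepsilon$, since that sign depends only on $Q$ and on the sign of $s$. The type of $Y_{-t}$ is $(L,\tau s_u,h)$. By Proposition 3.3, the primitive lattice of $X_{s,-t}$ is $N$, with the involution acting as $-\tau s_u$ on $K$ and as $\varepsilon$ on $v$. This involution is $c_u$. ∎

## §4. The classification

### 4.1. Proof of Theorem 1.1

Let $A$ be a class, with involution $c$. It has a wall, with some vanishing class $v$. By Proposition 2.3(1), there is a preferred root $u$ which is equal or orthogonal to $v$. In either case $A$ is adjacent to a class $B$ with $\iota(B)=\iota(c_u)$: across the given wall in the first case, and by Proposition 3.6 in the second.

Let $A'$ be a class with $\iota(A')=\iota(A)$, and construct $B'$ in the same way. Proposition 2.3(2) gives $\iota(B')=\iota(B)$. By Proposition 3.4, $A=A'$. This proves (4)⇒(1), and with it the theorem. ∎

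### 4.2. The list of classes and their adjacency

So far we have not needed to know which invariants occur. For sextics this is answered by [N1, Theorem 3.4.3], reproduced in [N2, §2.1]. We quote the part that we need.

Let $\mathcal N$ be the set of triples $(\rho,a,\delta_\tau)$ of all real K3-surfaces. It has 75 elements. By [N1, Theorem 3.6.2], the set $\mathcal N\sqcup\{(14,8,0)\}$ consists of the invariants of all even hyperbolic lattices of rank $\rho\le20$ with discriminant group $(\mathbb Z/2)^a$, $a\le22-\rho$. In degree 6, Nikulin's conditions give the following.

- (i) The triples realized by sextics are those of $\mathcal N$ other than $(18,4,0)$ and $(20,2,1)$.
- (ii) The invariants $(19,1,1;1,1)$ and $(13,9,1;0,0)$ are realized by sextics, while $(17,5,1;0,0)$ is not.

**Corollary 4.1.** *There are 75 coarse deformation classes of real nonsingular cubic fourfolds. Their invariants form the set obtained from $\mathcal N$ by replacing $(18,4,0)$ with $(14,8,0)$. Two classes are adjacent exactly when their invariants are given by (2) for some sextic.*

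*Proof.* Every class has a wall, and every sextic can be perturbed so that $Q$ is nondegenerate. So the triples that occur are exactly those given by (2). In particular $r\le20$, and applying the description of $\mathcal N$ to $M_-(-1)$ shows that they all lie in $\mathcal N\sqcup\{(14,8,0)\}$.

By (i), every element of this set occurs as $\iota(c^+)$, except for $(20,2,1)$, $(14,8,0)$ and $(18,4,0)$. By (ii), the first two occur as $\iota(c^-)$. By (2) and Lemma 2.1, the third could only come from $(17,5,1;0,0)$, so it does not occur. The count and the statement on adjacency now follow from Theorem 1.1. ∎

### 4.3. Concluding remarks

*Both eigenlattices are needed.* For the class $(1,1,1)$, the lattice $N_-=\langle-2\rangle$ has no roots. For the class $(14,8,0)$, all squares in $N_+$ are divisible by 4, so $N_+$ has no roots. The latter class is the irregular vertex of [FK1]. Choosing the larger eigenlattice covers it with no separate argument.

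*Chirality.* Our proof does not decide whether a coarse class consists of one or two components of $P^{55}(\mathbb R)\setminus\Delta(\mathbb R)$. That finer question is answered in [FK2, FK3] by means of the period map of cubic fourfolds.

## References

[A] M. F. Atiyah, *On analytic surfaces with double points*, Proc. Roy. Soc. London Ser. A **247** (1958), 237–244.

[C] J. W. S. Cassels, *Rational Quadratic Forms*, Academic Press, 1978.

[FK1] S. Finashin, V. Kharlamov, *Deformation classes of real four-dimensional cubic hypersurfaces*, J. Algebraic Geom. **17** (2008), 677–707. Numbering follows arXiv:math/0607137.

[FK2] S. Finashin, V. Kharlamov, *On the deformation chirality of real cubic fourfolds*, Compos. Math. **145** (2009); arXiv:0804.4882.

[FK3] S. Finashin, V. Kharlamov, *Chirality of real non-singular cubic fourfolds and their pure deformation classification*, arXiv:1905.09032.

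[Ha] B. Hassett, *Special cubic fourfolds*, Compositio Math. **120** (2000), 1–23.

[Hu] D. Huybrechts, *Lectures on K3 Surfaces*, Cambridge University Press, 2016.

[Kl] F. Klein, *Über Flächen dritter Ordnung*, Math. Ann. **6** (1873), 551–581.

[Kr] V. A. Krasnov, *Rigid isotopy classification of real three-dimensional cubics*, Izv. Math. **70** (2006).

[La] R. Laza, *The moduli space of cubic fourfolds via the period map*, Ann. of Math. **172** (2010), 673–711.

[Lo] E. Looijenga, *The period map for cubic fourfolds*, Invent. Math. **177** (2009), 213–233.

[MH] J. Milnor, D. Husemoller, *Symmetric Bilinear Forms*, Springer, 1973.

[N1] V. V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. **14** (1980), 103–167.

[N2] V. V. Nikulin, *On the connected components of moduli of real polarized K3 surfaces*, Izv. Math. **72** (2008), 91–111. Numbering follows arXiv:math/0507197.

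[SD] B. Saint-Donat, *Projective models of K-3 surfaces*, Amer. J. Math. **96** (1974), 602–639.

[V] C. Voisin, *Théorème de Torelli pour les cubiques de $\mathbb P^5$*, Invent. Math. **86** (1986), 577–601.
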